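# Bi-Lipschitz images of $W^1_1$-extension domains

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, a domain is an open connected subset of $\mathbb R^d$, $B_r(x)$ is an open Euclidean ball, and ${\rm mes}$ is Lebesgue measure. We write $W^1_p(\Omega)$, $1\le p\le\infty$, for the Sobolev space with the norm $\|u\|_{L_p(\Omega)}+\|\nabla u\|_{L_p(\Omega)}$. The space $BV(\Omega)$ carries the norm $\|u\|_{L_1(\Omega)}+|Du|(\Omega)$.

**Definition 1.** Let $X$ stand for $W^1_p$ or $BV$. A domain $\Omega$ is an *$X$-extension domain* if there is $C$ such that every $u\in X(\Omega)$ is the restriction of some $F\in X(\mathbb R^d)$ with $\|F\|_{X(\mathbb R^d)}\le C\|u\|_{X(\Omega)}$.

By smooth approximation and compactness in $BV$, a $W^1_1$-extension domain is a $BV$-extension domain.

**Definition 2.** A bijection $f:\Omega\to\Omega'$ between domains in $\mathbb R^d$ is *$L$-bi-Lipschitz* if
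$$L^{-1}|x-x'|\le|f(x)-f(x')|\le L|x-x'|,\qquad x,x'\in\Omega .$$
If such a map exists for some $L$, the domains are *bi-Lipschitz equivalent*.

**Definition 3.** A bounded domain $\Omega$ is a *John domain* if there are $x_*\in\Omega$ and $a>0$ such that each $x\in\Omega$ is joined to $x_*$ by a curve $\gamma$ in $\Omega$, parametrized by arc length from $x$, with ${\rm dist}(\gamma(s),\partial\Omega)\ge as$.

A bi-Lipschitz map identifies $W^1_p(\Omega)$ with $W^1_p(\Omega')$. It need not extend to a homeomorphism of $\mathbb R^d$, so it gives no direct way to transfer extensions. Nevertheless, Hajłasz, Koskela and Tuominen [6] proved the following.

**Theorem A.**

1. *If $1\le p<\infty$ and $\Omega$ is a $W^1_p$-extension domain, then for some $c>0$*
$${\rm mes}\,(\Omega\cap B_r(x))\ge cr^d,\qquad x\in\Omega,\quad 0<r\le1. \tag{1}$$
2. *If $1<p\le\infty$, then every domain bi-Lipschitz equivalent to a $W^1_p$-extension domain is a $W^1_p$-extension domain.*

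They asked whether the second assertion holds for $p=1$, where their maximal function argument is not available. Koskela, Miranda and Shanmugalingam [10] gave a positive answer for bounded simply connected planar domains. The $W^1_1$-extension domains in that class were characterized by Koskela, Rajala and Zhang [11]. Using [3], García-Bravo, Rajala and Zhu [5] removed the topological assumption.

**Theorem B.** *Let $\Omega,\Omega'\subset\mathbb R^2$ be bounded bi-Lipschitz equivalent domains, and let $X=W^1_1$ or $X=BV$. If $\Omega$ is an $X$-extension domain, then so is $\Omega'$.*

To my knowledge, the case $d\ge3$ has remained open for both spaces. The main result of this paper is that the answer is negative, even for topological balls and nearly isometric maps.

**Theorem 1.** *Let $d\ge3$ and $\varepsilon>0$. There exist John domains $\Omega,\Omega'\subset\mathbb R^d$, homeomorphic to a ball, and a $(1+\varepsilon)$-bi-Lipschitz $C^\infty$-diffeomorphism $f:\Omega\to\Omega'$ with the following properties:*

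1. *there is a bounded linear extension operator $W^1_1(\Omega)\to W^1_1(\mathbb R^d)$;*
2. *some $u\in C^\infty(\Omega')$, bounded together with each of its derivatives, is not the restriction of any function in $BV(\mathbb R^d)$.*

*In particular, neither the $W^1_1$-extension property nor the $BV$-extension property is bi-Lipschitz invariant.*

Consider next the weak $(1,1)$-Poincaré inequality
$$\inf_{b\in\mathbb R}\int_{\Omega\cap B_r(x)}|u-b|\le Cr\int_{\Omega\cap B_{Cr}(x)}|\nabla u|,\qquad u\in W^1_1(\Omega),\ x\in\Omega,\ r>0. \tag{2}$$
Conditions (1) and (2) are bi-Lipschitz invariant, and together they imply the $W^1_p$-extension property for $1<p<\infty$; see [6, 7]. For $p=1$ their consequences in the plane were recently studied by García-Bravo and Rajala [4]. In higher dimensions they do not suffice.

**Theorem 2.** *Let $d\ge3$ and $\varepsilon>0$. There exist John domains $\Omega,\Omega'\subset\mathbb R^d$ satisfying (1) and (2), and a $(1+\varepsilon)$-bi-Lipschitz diffeomorphism between them, such that:*

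1. *a single linear extension operator is bounded from $W^1_p(\Omega)$ to $W^1_p(\mathbb R^d)$ for all $1\le p\le\infty$;*
2. *$\Omega'$ is a $W^1_p$-extension domain for all $1<p\le\infty$, but some bounded function in $W^1_1(\Omega')$ has no extension in $BV(\mathbb R^d)$.*

We also find exactly how much smoothness can be lost. Put
$$\omega(F,\tau)=\sup_{|h|\le\tau}\|F(\cdot+h)-F\|_{L_1(\mathbb R^d)} .$$
An integrable function $F$ belongs to $BV(\mathbb R^d)$ if and only if $\omega(F,\tau)=O(\tau)$.

**Theorem 3.**

1. *Let $\Omega'\subset\mathbb R^d$ be bi-Lipschitz equivalent to a bounded $W^1_1$-extension domain. Then each $u\in W^1_1(\Omega')$ has an extension $F\in L_1(\mathbb R^d)$, depending linearly on $u$, such that*
$$\omega(F,\tau)\le C\tau\log(1/\tau)\,\|u\|_{W^1_1(\Omega')},\qquad 0<\tau\le1/2 .$$
2. *Let $d\ge3$, and let $\psi>0$ satisfy $\psi(\tau)=o(\tau\log(1/\tau))$ as $\tau\to0$. The example in Theorem 1 can be chosen so that $\omega(F,\tau)/\psi(\tau)\to\infty$ for every extension $F\in L_1(\mathbb R^d)$ of $u$.*

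The tree shape of the domains in Theorem 1 follows an idea of Vasil'eva [13]. She encodes a John domain by a tree of cubes whose sizes decay geometrically along the branches. Conversely, she shows that such a tree generates a John domain in which every branch is controlled by its first cube [13, Lemmas 1 and 3]. We realize one tree of this kind in space in two ways.

In $\Omega$, its two halves approach a hyperplane from opposite sides. Each branch can then be separated from the rest at a cost comparable to the cross-section of its first edge, and this yields the extension operator. The domain $\Omega'$ is obtained by folding along the hyperplane. For $d\ge3$ the halves can be interlaced so that folding hardly changes distances. After folding, however, they must be separated anew in every generation.

Several standard tools are also used. The extension operator is built from averages and a partition of unity, in the manner of Whitney and Jones [8]. The estimate at the leaves in Lemma 5 is a discrete form of Gagliardo's trace inequality [2]. The first part of Theorem 3 follows the usual multiscale method of extension from regular sets; cf. [9].

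## 2. Notations

Fix $d\ge3$ and, without loss of generality, $\varepsilon\in(0,1]$. Unless stated otherwise, the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ and $\varepsilon$. Put $\eta=\varepsilon/64$ and $\lambda=1/\eta$. Choose an integer $\mu\equiv1\pmod4$ with $\mu\ge4(1+\lambda)/\eta$, and set
$$M=\mu^3,\qquad l_k=M^{-k},\qquad h_k^+=l_k/\mu,\qquad h_k^-=l_k/\mu^2\qquad(k\ge0).$$
Thus $l_{k+1}<h_k^-<h_k^+<l_k$.

Points of $\mathbb R^d$ are written as $(y,t)$ with $y\in\mathbb R^{d-1}$. In $\mathbb R^{d-1}$ let $\mathbf 1=(1,\dots,1)$ and $\xi=2^{-1/2}(1,-1,0,\dots,0)$. Define the fold and the shear
$$\Phi(y,t)=(y,|t|),\qquad \Theta(y,t)=(y+\lambda|t|\xi,\,t).$$
These maps commute and are affine on each of the half-spaces $\{\pm t\ge0\}$. The map $\Theta$ is a $(1+\lambda)$-bi-Lipschitz homeomorphism of $\mathbb R^d$.

**The tree of cubes.** Let $1/2\ge\alpha_0\ge\alpha_1\ge\dots$ be a sequence tending to zero, to be specified at the end. Put
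$$a_k=l_k\left\lceil(\alpha_k+2^{-k-1})/l_k\right\rceil .$$
Then $a_0=1$, $a_k\ge\alpha_k$ and $a_k\to0$. Since $l_{k+1}\le2^{-k-2}$, we have $a_{k+1}<a_k$. Both numbers are multiples of $l_{k+1}$, so
$$a_k-a_{k+1}\ge l_{k+1}. \tag{3}$$

Let $\mathcal T_0=\{Q_0\}$, where $Q_0=[0,1]^{d-1}$. Let $\mathcal T_{k+1}$ be the partition of $[0,a_k]^{d-1}$ into closed cubes of side $l_{k+1}$. Ordered by inclusion, $\mathcal T=\bigcup_k\mathcal T_k$ is a tree rooted at $Q_0$. A cube $Q\in\mathcal T_k$ has *generation* $k$, and we write $l_Q=l_k$. If $Q\subset[0,a_k]^{d-1}$, it has $M^{d-1}$ children and is called *inner*. Otherwise it has no children and is called a *leaf*. The leaves do not overlap and cover $Q_0\setminus\{0\}$. Every generation $k\ge1$ contains a leaf.

**The graphs.** For $Q=q+[0,l_k]^{d-1}\in\mathcal T_k$ put
$$y_Q^+=q+\tfrac14l_k\mathbf 1,\qquad y_Q^-=q+\tfrac34l_k\mathbf 1,\qquad x_Q^\pm=(y_Q^\pm,\pm h_k^\pm).$$
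If $Q$ is a leaf, put also $z_Q^\pm=(y_Q^\pm,0)$. The coordinates of $y_Q^\pm$ belong to $\Lambda_k^\pm$, where
$$\Lambda_k^+=l_k(\mathbb Z+\tfrac14),\qquad\Lambda_k^-=l_k(\mathbb Z+\tfrac34).$$
As $M\equiv1\pmod 4$, we have $\Lambda_k^\pm\subset\Lambda_{k+1}^\pm$. Hence for each sign $\sigma$ an inner cube $Q$ has exactly one child $Q^\sigma$ with $y_{Q^\sigma}^\sigma=y_Q^\sigma$.

The graph $\Gamma^0$ has the vertices $x_Q^\pm$ and $z_Q^\pm$. Its edges of generation $k$ are the following segments, where $Q\in\mathcal T_k$ and $\sigma=\pm$:

- *bars* $[x_Q^\sigma,x_{Q'}^\sigma]$, where $Q'\in\mathcal T_k$ shares a $(d-2)$-dimensional face with $Q$;
- *posts* $[x_Q^\sigma,x_{Q^\sigma}^\sigma]$ if $Q$ is inner, and $[x_Q^\sigma,z_Q^\sigma]$ if $Q$ is a leaf;
- *links* $[z_Q^+,z_Q^-]$ if $Q$ is a leaf.

Set $\Gamma=\Theta(\Gamma^0)$ and $v_Q^\pm=\Theta(x_Q^\pm)$. The edges of $\Gamma$ are again segments, and we keep their names and generations. We identify a graph with the union of its edges, write $|e|$ for the length of an edge, and call two distinct edges *adjacent* if they have a common endpoint. All degrees are at most $2d$.

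Finally, we select a spanning tree $\Gamma_*\subset\Gamma$. It contains all posts and exactly one link, which belongs to a leaf of generation 1. For each inner cube $Q$ and each sign $\sigma$, it also contains a set of bars forming a spanning tree on the vertices $v_{Q'}^\sigma$, where $Q'$ runs over the children of $Q$. It contains no other edges. If $Q'$ is a child of $Q$, then $v_{Q'}^\sigma$ and $v_Q^\sigma$ are joined in $\Gamma_*$ by at most $M^{d-1}$ edges.

## 3. Auxiliary assertions

**Lemma 1.** *An edge $e$ of $\Gamma$ of generation $k$ has length $|e|\asymp l_k$. It lies in one of the half-spaces $\{\pm t\ge0\}$, and the last coordinates of its endpoints differ by at most $\eta|e|$. Moreover, there is $c_0=c_0(d,\varepsilon)\in(0,1]$ such that for distinct edges $e,e'$:*

1. *if they are adjacent, then $|e'|\ge c_0|e|$ and the angle between them is at least $\pi/4$;*
2. *otherwise ${\rm dist}(e,e')\ge c_0\max\{|e|,|e'|\}$.*

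**Proof.** Bars are parallel to horizontal coordinate axes, links to $(\mathbf 1,0)$, and posts to $(\lambda\xi,\pm1)$. Two adjacent posts continue one another, a link is adjacent only to posts, and $\xi\perp\mathbf 1$. Generations of adjacent edges differ by at most one. These facts give everything except assertion 2, which it suffices to prove for $\Gamma^0$.

We first check that non-adjacent edges of $\Gamma^0$ are disjoint. Bars of one sign and generation are edges of a grid in a horizontal hyperplane. The post of an inner cube runs between two consecutive such hyperplanes of its sign and ends at grid vertices. The posts and the link of a leaf lie over the interior of that leaf, and no edge of a later generation passes over this interior. Only posts and links of leaves meet $\{t=0\}$. So edges intersect only at common endpoints.

Let $e,e'$ be non-adjacent, of generations $k\le k'$. If $k'\ge k+2$, then $e'$ lies in
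$$Z_k=[0,a_{k+1}]^{d-1}\times[-l_{k+2},l_{k+2}].$$
Either $|t|\ge h_{k+1}^-=\mu l_{k+2}$ on $e$, or $e$ lies over a leaf of generation $k$. By (3), ${\rm dist}(e,Z_k)\ge l_{k+2}$ in both cases.

If $k'\le k+1$, both segments have length $\lesssim l_k$ and endpoints in $\frac14l_{k+2}\mathbb Z^d$. After dilation by $l_k^{-1}$ there are, up to translation, finitely many such pairs at distance at most 1. The segments are disjoint, so ${\rm dist}(e,e')\gtrsim l_k$. $\square$

The next lemma is where the assumption $d\ge3$ is essential.

**Lemma 2.** *For all $p,p'\in\Gamma$,*
$$|\Phi(p)-\Phi(p')|\le|p-p'|\le(1+\eta)|\Phi(p)-\Phi(p')| .$$

**Proof.** The fold is 1-Lipschitz and is an isometry on each closed half-space. So let $p=\Theta(y,a)$ and $p'=\Theta(y',-b)$ with $a,b>0$, and put $m=\min\{a,b\}$. We claim that
$$|(y,a)-(y',b)|\ge\mu m/2. \tag{4}$$
This is clear if $\max\{a,b\}\ge\mu m$, so assume the contrary. Any two numbers $h_i^+$ and $h_j^-$ differ by a factor of at least $\mu$. Hence the points $(y,a)$ and $(y',-b)$ cannot both lie on bars, and one of them lies on a post.

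Let $k$ be the largest index with $m\le h_k^+$. On an edge of generation $j$ we have $|t|\le h_j^+$, so both points lie on edges of generation at most $k$. On a post of sign $\sigma$ and of such a generation, all horizontal coordinates belong to $\Lambda_k^\sigma$. On a bar, all but at most one do. Since $d-1\ge2$, there is an index $i$ with $y_i\in\Lambda_k^+$ and $y_i'\in\Lambda_k^-$. Therefore
$$|y-y'|\ge l_k/2=\mu h_k^+/2\ge\mu m/2,$$
which proves (4).

It follows that
$$|\Phi(p)-\Phi(p')|=|\Theta(y,a)-\Theta(y',b)|\ge\frac{\mu m}{2(1+\lambda)}\ge\frac{2m}{\eta}.$$
Since $a+b=|a-b|+2m$, we also have $|p-p'|\le|\Phi(p)-\Phi(p')|+2m$. $\square$

**Definition of the domains.** Put $K^0=Q_0\times[-1,1]$ and $K=\Theta(K^0)$. For a vertex $v$ let $r_v$ be the least length of an edge of $\Gamma$ at $v$. For $\kappa>0$ set
$$T_e=\{x:\ {\rm dist}(x,e)<\kappa|e|\},\qquad B_v=B_{\kappa r_v}(v).$$
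The tube $T_e$ is convex and contains $B_v$ for both endpoints $v$ of $e$. Fix $\kappa=\kappa(d,\varepsilon)\le\eta c_0^2/100$ so small that
$$T_e\subset K\ \text{ for all }e,\qquad\Theta^{-1}(B_{v_Q^\pm})\subset B_{l_{k+1}}(x_Q^\pm)\ \text{ for all }Q\in\mathcal T_k. \tag{5}$$
This is possible because edges of $\Gamma^0$ of generation $k$ stay at distance at least $l_k/4$ from $\partial K^0$. For $G=\Gamma$ or $G=\Gamma_*$ define the bounded domain
$$\Omega_G=\bigcup_{e\text{ an edge of }G}T_e .$$

We record how two distinct tubes are situated. Let $x\in T_e$ and $x'\in T_{e'}$, and put $L=\max\{|e|,|e'|\}$. If $e,e'$ are not adjacent, then
$$|x-x'|\ge c_0L/2. \tag{6}$$
Suppose that they have a common endpoint $v$. Put $R=\max\{|x-v|,|x'-v|\}$ and $\beta=c_0/10$. The angle bound gives $\max\{|p-v|,|p'-v|\}\le2|p-p'|$ for $p\in e$, $p'\in e'$. Hence $R\le2|x-x'|+5\kappa L$. Since $10\kappa\le\beta c_0$, we obtain
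$$\text{either}\quad R<\beta c_0L\le\beta\min\{|e|,|e'|\},\qquad\text{or}\quad|x-x'|\ge R/4\ge\beta c_0L/4. \tag{7}$$

Choose $\zeta\in C^\infty(\mathbb R)$ with $\zeta=0$ on $(-\infty,\beta]$, $\zeta=1$ on $[1-\beta,\infty)$, $0\le\zeta'\le2$, and $|\zeta(s)-s|\le2\beta$ on $[0,1]$. Orient the edges arbitrarily. For $e=[v,v']$ and $x\in T_e$ put
$$\chi_{v'}(x)=\zeta\left(\frac{\langle x-v,\,v'-v\rangle}{|e|^2}\right),\qquad\chi_v(x)=1-\chi_{v'}(x),$$
and let $\chi_{v''}(x)=0$ for all other vertices $v''$.

In the first alternative of (7), the function of the common vertex equals 1 at both points and all the others vanish. Thus (6) and (7) show that the definitions agree on intersections of tubes. We obtain a smooth partition of unity $\{\chi_v\}$ on $\Omega_\Gamma$, with $\chi_v=1$ on $B_v$. The same two estimates give
$$|\chi_v(x)-\chi_v(x')|\lesssim|x-x'|/r_v,\qquad x,x'\in\Omega_\Gamma. \tag{8}$$

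**Lemma 3.** *The map*
$$f(x)=x+\sum_v\chi_v(x)\,(\Phi(v)-v)$$
*is a $(1+\varepsilon)$-bi-Lipschitz $C^\infty$-diffeomorphism of $\Omega_\Gamma$ onto a domain. It translates each $B_v$ onto $B_{\kappa r_v}(\Phi(v))$, and it is the identity on the tubes of links.*

**Proof.** The last sentence follows from the definition. Put $D(x)=f(x)-x$. By Lemma 1, $|D(v)-D(v')|\le2\eta|e|$ for $e=[v,v']$. So $D$ is $4\eta$-Lipschitz on each tube. We claim that
$$\big|\,|f(x)-f(x')|-|x-x'|\,\big|\le32\eta|x-x'|,\qquad x\in T_e,\ x'\in T_{e'}. \tag{9}$$
For $e=e'$ this is now clear.

Let $e,e'$ be adjacent. In the first alternative of (7) we have $D(x)=D(x')$. In the second, comparison with the common vertex gives $|D(x)-D(x')|\le8\eta R\le32\eta|x-x'|$.

Let $e,e'$ be non-adjacent, and let $p\in e$, $p'\in e'$ be the points nearest to $x,x'$. Then $D(x)=D(p)$. Since $\Phi$ is affine on $e$, we have $|D(p)-(\Phi(p)-p)|\le4\beta\eta|e|$. Hence both $|x-p|$ and $|f(x)-\Phi(p)|$ are at most
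$$(\kappa+4\beta\eta)|e|\le\eta c_0|e|\le\eta|p-p'| .$$
The same bound $\eta|p-p'|$ holds for $|x'-p'|$ and $|f(x')-\Phi(p')|$. By Lemma 2, the left side of (9) is at most $5\eta|p-p'|\le10\eta|x-x'|$.

As $32\eta=\varepsilon/2$ and $1-\varepsilon/2\ge(1+\varepsilon)^{-1}$, the map is $(1+\varepsilon)$-bi-Lipschitz. It is smooth with invertible differential, so it is a diffeomorphism onto an open connected set. $\square$

The first part of the next proof adapts [13, Lemma 1] from cubes to tubes.

**Lemma 4.** *The domains $\Omega_\Gamma$, $\Omega_{\Gamma_*}$ and their images under $f$ are John domains. The domain $\Omega_{\Gamma_*}$ is homeomorphic to a ball.*

**Proof.** Join $x\in T_e$ by a segment to an endpoint $v$ of $e$. The John condition holds along this segment because $T_e$ is convex, contains $B_v$, and has diameter $\lesssim r_v$. Continue along $\Gamma_*$ to the vertex $v_{Q_0}^\sigma$ having the same sign as $v$. This path uses $\lesssim1$ edges of each generation, in non-increasing order of generation. If $\sigma=-$, continue to $v_{Q_0}^+$ along $\lesssim1$ edges of generation at most 1.

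At a point of an edge $e'$ of the path, the length travelled is $\lesssim|e'|$, by summation of a geometric series. The distance to the boundary there is at least $\kappa|e'|$. This proves the John condition. It passes to the images, because a bi-Lipschitz map between domains in $\mathbb R^d$ changes lengths and distances to the boundary by bounded factors.

Enumerate the edges of $\Gamma_*$ so that every initial segment forms a tree. We show that adding a tube does not change the topological type of the union. Let $e=[v,v']$ be the added edge, with $v'$ the new vertex. Let $V$ be the union of the previous tubes at $v$, and $V'$ the union of the other previous tubes. By (6), $V'\cap T_e=\varnothing$.

Both $V$ and $V\cup T_e$ are star-shaped about $v$, with positive continuous radial functions. Linear rescaling of each ray gives a homeomorphism $V\to V\cup T_e$. Every point that it moves lies in $T_e$, as does its image. So it combines with the identity on $V'$ to give a homeomorphism $V\cup V'\to V\cup V'\cup T_e$.

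Thus $\Omega_{\Gamma_*}$ is an increasing union of open sets homeomorphic to $\mathbb R^d$. By Brown's theorem [1], such a union is homeomorphic to $\mathbb R^d$. $\square$

**The partition into cells.** For $Q\in\mathcal T_k$ define the *cells*
$$W_Q^\pm=\begin{cases}\{(y,t):\ y\in Q,\ l_{k+1}\le\pm t\le l_k\}&\text{if $Q$ is inner},\\ \{(y,t):\ y\in Q,\ 0\le\pm t\le l_k\}&\text{if $Q$ is a leaf}.\end{cases}$$
They do not overlap, and they form a locally finite cover of $K^0\setminus\{0\}$. For $W=W_Q^\sigma$ write $l_W=l_Q$, $x_W=x_Q^\sigma$ and $v_W=v_Q^\sigma$. We write $W\sim W'$ if $W\cap W'\ne\varnothing$.

Cells of generation at least $k+2$ lie in $Z_k$. By (3), a cell of generation $k$ is at distance at least $l_{k+2}$ from $Z_k$. Cells of generations $k$ and $k+1$ are boxes with vertices in $l_{k+2}\mathbb Z^d$. Consequently, the generations of intersecting cells differ by at most one, each cell meets $\lesssim1$ others, and
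$${\rm dist}(W,W')\ge M^{-2}\max\{l_W,l_{W'}\}\qquad\text{if }W\cap W'=\varnothing. \tag{10}$$
Intersecting cells of opposite signs both belong to leaves.

**Lemma 5.**

1. *If $W\sim W'$, then $v_W$ and $v_{W'}$ are joined in $\Gamma$ by $\lesssim1$ edges.*
2. *For any real numbers $m_v$ attached to the vertices, with $m_W=m_{v_W}$,*
$$\sum_{W\sim W'}l_W^{d-1}|m_W-m_{W'}|\lesssim\sum_{e=[v,v']\text{ an edge of }\Gamma_*}|e|^{d-1}|m_v-m_{v'}|. \tag{11}$$

**Proof.** 1. The cubes $Q,Q'$ of the two cells intersect. If signs and generations agree, at most $d-1$ bars suffice, because each $\mathcal T_k$ tiles a cube. If the generations differ, first pass from the smaller cube to its parent. If the signs differ, then $Q$ is a leaf, and we first change sign along its two posts and its link.

2. Denote the right side of (11) by $J$, and write $m_Q^\sigma$ for the number at $v_Q^\sigma$. For $P\in\mathcal T\setminus\{Q_0\}$ with parent $\hat P$, put $\delta_P^\sigma=|m_P^\sigma-m_{\hat P}^\sigma|$. The corresponding path in $\Gamma_*$ has $\lesssim1$ edges, each of length $\asymp l_P$, and each edge lies on $\lesssim1$ such paths. The two vertices $v_{Q_0}^\pm$ are also joined by $\lesssim1$ edges. Hence
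$$|m_{Q_0}^+-m_{Q_0}^-|+\sum_{P,\sigma}l_P^{d-1}\delta_P^\sigma\lesssim J. \tag{12}$$

Consider first pairs $W_Q^\sigma\sim W_{Q'}^\sigma$. Telescoping in $\mathcal T$ bounds $|m_Q^\sigma-m_{Q'}^\sigma|$ by the sum of $\delta_P^\sigma$ over those $P$ that contain exactly one of $Q,Q'$. Suppose that $P$ contains $Q$ but not $Q'$. Then $Q$ meets $\partial P$. Indeed, either $Q'$ does not overlap $P$, so that $Q\cap Q'\subset\partial P$, or $Q'\supsetneq P$, which forces $Q=P$. So the total coefficient of $\delta_P^\sigma$ arising from these pairs is bounded by a constant times
$$\sum_{Q\subset P,\ Q\cap\partial P\ne\varnothing}l_Q^{d-1}\le\sum_{i\ge0}2(d-1)M^{i(d-2)}(M^{-i}l_P)^{d-1}\lesssim l_P^{d-1}.$$

For pairs $W_Q^+\sim W_{Q'}^-$, both cubes are leaves, and
$$|m_Q^+-m_{Q'}^-|\le\sum_{P\supset Q}\delta_P^++|m_{Q_0}^+-m_{Q_0}^-|+\sum_{P\supset Q'}\delta_P^- .$$
The leaves in a cube $P$ do not overlap, so the sum of $l_Q^{d-1}$ over them is at most $l_P^{d-1}$. Again the coefficient of $\delta_P^\sigma$ is $\lesssim l_P^{d-1}$, and that of the middle term is $\lesssim1$. Now (11) follows from (12). $\square$

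## 4. The extension operator and the estimate of variation

**Lemma 6.** *For $G=\Gamma$ and $G=\Gamma_*$ there is a bounded linear extension operator $E:W^1_1(\Omega_G)\to W^1_1(\mathbb R^d)$. For $G=\Gamma$ it is also bounded from $W^1_p(\Omega_G)$ to $W^1_p(\mathbb R^d)$ for all $1\le p\le\infty$.*

**Proof.** Let $u\in W^1_p(\Omega_G)$, where $p=1$ if $G=\Gamma_*$. In this proof constants may also depend on $p$.

**Step 1.** Let $m_v$ be the mean of $u$ over $B_v$. For an edge $e=[v,v']$ of $G$, the Poincaré inequality on the convex set $T_e$ gives
$$|e|^{d-1}|m_v-m_{v'}|\lesssim\int_{T_e}|\nabla u|. \tag{13}$$
On $K^0\setminus\{0\}$ put
$$\theta_W=\big(1-M^2l_W^{-1}\,{\rm dist}(\cdot,W)\big)_+,\qquad w^0=\frac{\sum_Wm_W\theta_W}{\sum_W\theta_W}.$$
The denominator is at least 1. By (10), $\theta_{W'}$ vanishes on $W$ unless $W'\sim W$. So $w^0$ is locally Lipschitz in the interior of $K^0$, and
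$$|\nabla w^0|\lesssim l_W^{-1}\sum_{W'\sim W}|m_W-m_{W'}|\quad\text{a.e. on }W. \tag{14}$$

If $W$ has generation $k$, then ${\rm dist}(x_W,\partial W)\ge2l_{k+1}$, while $M^{-2}l_{W'}\le l_{k+1}$ for $W'\sim W$. Hence $w^0=m_W$ on $B_{l_{k+1}}(x_W)$. Put $w=w^0\circ\Theta^{-1}$. By (5),
$$\int_{B_{v_W}}(u-w)=0\qquad\text{for every cell }W. \tag{15}$$

**Step 2.** We show that
$$\|\nabla w\|_{L_p(K)}\lesssim\|\nabla u\|_{L_p(\Omega_G)}. \tag{16}$$
For $G=\Gamma_*$ this follows from (14), (11) and (13). For $G=\Gamma$, the first part of Lemma 5 together with (13) and (14) gives
$$|\nabla w|\lesssim l_W^{-d}\sum_{e\in N(W)}\int_{T_e}|\nabla u|\quad\text{a.e. on }\Theta(W). \tag{17}$$
Here $N(W)$ is the set of edges within a fixed graph distance of $v_W$. It consists of $\lesssim1$ edges, each of length $\asymp l_W$, and each edge belongs to $\lesssim1$ of the sets $N(W)$. The tubes have bounded overlap by (6). Hölder's inequality and summation over $W$ yield (16).

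On a fixed ball, $w$ equals $m_{Q_0}^+$, and $|m_{Q_0}^+|\lesssim\|u\|_{L_p(\Omega_G)}$. So the Poincaré inequality on the box $K^0$ also bounds $\|w\|_{L_p(K)}$. Extend $w^0$ from the box by reflections and a cutoff, and compose with $\Theta^{-1}$. This extends $w$ to $\mathbb R^d$, linearly in $u$, with
$$\|w\|_{W^1_p(\mathbb R^d)}\lesssim\|u\|_{W^1_p(\Omega_G)} .$$

**Step 3.** It remains to extend $u-w$. Let $S_v$ be the union of the tubes of the edges of $G$ at $v$. These tubes are convex, contain $B_v$, and have diameter $\lesssim r_v$. The Minkowski functional $g_v$ of $S_v$ with centre $v$ is the minimum of their functionals. It therefore has Lipschitz constant $\lesssim1/r_v$, and $g_v(x)\asymp|x-v|/r_v$. Thus
$$x\mapsto r_v\,g_v(x)\,\frac{x-v}{|x-v|}$$
is a bi-Lipschitz homeomorphism of $\mathbb R^d$, with constant $\lesssim1$, taking $S_v$ onto $B_{r_v}(0)$.

Transfer the usual extension operator of a ball by this map. We get linear extension operators $E_v$, independent of $p$, with
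$$\|\nabla E_vg\|_{L_p(\mathbb R^d)}+r_v^{-1}\|E_vg\|_{L_p(\mathbb R^d)}\lesssim\|\nabla g\|_{L_p(S_v)}+r_v^{-1}\|g\|_{L_p(S_v)} .$$
Since $G$ contains all posts, each $S_v$ contains a ball $B_{v_W}$ of radius $\asymp r_v$. By (15) and the Poincaré inequality on $S_v$,
$$\|u-w\|_{L_p(S_v)}\lesssim r_v\|\nabla(u-w)\|_{L_p(S_v)}. \tag{18}$$

The function $\chi_v$ vanishes on $\Omega_G\setminus S_v$. Using (8), extend it to a function $\mathbb R^d\to[0,1]$ with Lipschitz constant $\lesssim1/r_v$. Multiply the extension by $(1-{\rm dist}(\cdot,S_v)/(\kappa r_v))_+$ and call the result $\tilde\chi_v$. Then $\tilde\chi_v=\chi_v$ on $\Omega_G$, and by Lemma 1 the supports of the functions $\tilde\chi_v$ have bounded overlap. Set
$$Eu=w+\sum_v\tilde\chi_v\,E_v\big((u-w)|_{S_v}\big).$$
On $\Omega_G$ we have $Eu=u$. By (18), the $v$-th term has $W^1_p$-norm $\lesssim\|\nabla(u-w)\|_{L_p(S_v)}$. By bounded overlap, the series converges in $W^1_1(\mathbb R^d)$ and its sum has $W^1_p$-norm $\lesssim\|\nabla(u-w)\|_{L_p(\Omega_G)}$. Together with Step 2, this proves the lemma. $\square$

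**Lemma 7.** *The domain $\Omega_\Gamma$ satisfies (2).*

**Proof.** Inequality (2) holds on convex domains and is preserved by bi-Lipschitz maps. So it holds, with uniform constants, on all $S_v$ and on the interior of $K$.

Let $x\in T_e$. For some endpoint $v$ of $e$ we have $\chi_v(x)\ge1/2$. By (8), there is $c=c(d,\varepsilon)>0$ such that $\Omega_\Gamma\cap B_{c|e|}(x)\subset S_v$. This settles the case $r\le c|e|$.

Let $r>c|e|$. By Lemma 1 and (6), every $S_v$ meeting $B_r(x)$ has diameter $\lesssim r$. Use (18) with $p=1$ on these sets, and (2) for $w$ on $K$. For some $C_1\lesssim1$ we obtain
$$\inf_b\int_{\Omega_\Gamma\cap B_r(x)}|u-b|\lesssim r\int_{\Omega_\Gamma\cap B_{C_1r}(x)}|\nabla u|+r\int_{K\cap B_{C_1r}(x)}|\nabla w| .$$
The point $x$ is at distance $\lesssim|e|$ from $\Theta(W)$ for some cell with $l_W\asymp|e|$. By (10), every cell $W'$ whose image meets $B_{C_1r}(x)$ has $l_{W'}\lesssim r$. The tubes occurring in (17) for these cells therefore lie in $B_{C_2r}(x)$, where $C_2\lesssim1$. Integrating (17), we bound the last integral by a constant times $\int_{\Omega_\Gamma\cap B_{C_2r}(x)}|\nabla u|$. $\square$

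We turn to the folded domains. Let $V^+$ consist of all vertices $v_Q^+$ and $\Theta(z_Q^+)$. Define
$$u_*=\Big(\sum_{v\in V^+}\chi_v\Big)\circ f^{-1}\quad\text{on }f(\Omega_\Gamma).$$

**Lemma 8.** *We have $0\le u_*\le1$ and $u_*\in W^1_1(f(\Omega_\Gamma))$. On $f(\Omega_{\Gamma_*})$ each derivative of $u_*$ is bounded. There is $c_1=c_1(d,\varepsilon)\in(0,1)$ such that every $F\in L_1(\mathbb R^d)$ equal to $u_*$ on $f(\Omega_{\Gamma_*})$ satisfies*
$$\omega(F,\tau)\gtrsim\tau\sum_{k=0}^{N-1}a_k^{d-1},\qquad N\ge1,\quad0<\tau\le c_1l_N. \tag{19}$$

**Proof.** The function $u_*\circ f$ is constant on the tube of every bar and post. On the tube of a link $e$, the map $f$ is the identity and $|\nabla^ju_*|\le C_j|e|^{-j}$. Hence
$$\int_{f(\Omega_\Gamma)}|\nabla u_*|\lesssim\sum_{Q\text{ a leaf}}l_Q^{d-1}=1 .$$
The assertion about higher derivatives follows because $\Gamma_*$ has only one link.

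For $Q\in\mathcal T_k$ consider the open parallelepiped
$$\Pi_Q=\Theta\big({\rm int}\,Q\times(l_{k+1},l_k)\big).$$
These sets are pairwise disjoint. Each $\Pi_Q$ contains both points $\Phi(v_Q^\pm)=\Theta(y_Q^\pm,h_k^\pm)$, and all these configurations are similar to one another. By Lemma 3 we can choose $c_1$ so that the balls of radius $2c_1l_k$ about the two points lie in $\Pi_Q\cap f(B_{v_Q^+})$ and $\Pi_Q\cap f(B_{v_Q^-})$, respectively. Then $F=1$ on the first ball and $F=0$ on the second.

Let $F_\tau=F*\rho_\tau$, where $\rho_\tau$ is a standard mollifier supported in $B_\tau(0)$. If $k\le N$, then $F_\tau$ equals 1 and 0 on the concentric balls of radius $c_1l_k$. The Poincaré inequality on $\Pi_Q$ gives
$$\int_{\Pi_Q}|\nabla F_\tau|\gtrsim l_k^{d-1}. \tag{20}$$
For $k\ge1$, the sum of the right sides over $Q\in\mathcal T_k$ is $a_{k-1}^{d-1}$. On the other hand,
$$\nabla F_\tau=\int\big(F(\cdot-h)-F\big)\nabla\rho_\tau(h)\,dh,$$
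so $\|\nabla F_\tau\|_{L_1(\mathbb R^d)}\lesssim\omega(F,\tau)/\tau$. Summing (20) over generations $1,\dots,N$ proves (19). $\square$

**Proof of Theorems 1 and 2.** Take $\alpha_k=\frac12(k+1)^{-1/(d-1)}$, so that $\sum a_k^{d-1}=\infty$. By (19), no function in $BV(\mathbb R^d)$ coincides with $u_*$ on $f(\Omega_{\Gamma_*})$.

For Theorem 1, put $\Omega=\Omega_{\Gamma_*}$, $\Omega'=f(\Omega)$ and $u=u_*|_{\Omega'}$. The remaining assertions are contained in Lemmas 3, 4, 6 and 8.

For Theorem 2, put $\Omega=\Omega_\Gamma$ and $\Omega'=f(\Omega)$, and use the same lemmas. The domain $\Omega$ satisfies (1) by Lemma 6 and Theorem A, and (2) by Lemma 7. Both conditions pass to $\Omega'$ by a change of variables. Finally, $\Omega'$ is a $W^1_p$-extension domain for $p>1$ by Theorem A. $\square$

**Proof of Theorem 3.** 1. In this part constants depend on the two domains and on the bi-Lipschitz map $f:\Omega\to\Omega'$. Let $\|u\|_{W^1_1(\Omega')}=1$. Extend $u\circ f$ to $g\in W^1_1(\mathbb R^d)$ with norm $\lesssim1$. A change of variables and the inequality $\omega(g,\tau)\lesssim\tau$ give
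$$\iint_{y,z\in\Omega',\ |y-z|<r}|u(y)-u(z)|\,dy\,dz\lesssim r^{d+1},\qquad r>0. \tag{21}$$
By Theorem A, the domain $\Omega$ satisfies (1), and hence so does $\Omega'$.

Put $\delta(x)={\rm dist}(x,\Omega')$, $s_j=2^{-j}$ and $U_j=\{\delta<s_j\}$ for $j\ge0$. For $x\in U_j$ define
$$u_j(x)=\frac{\int_{\Omega'}(3s_j-|x-y|)_+\,u(y)\,dy}{\int_{\Omega'}(3s_j-|x-y|)_+\,dy},\qquad
o_j(x)=s_j^{-2d}\iint_{(\Omega'\cap B_{3s_j}(x))^2}|u(y)-u(z)|\,dy\,dz .$$
By (1), the denominator is $\gtrsim s_j^{d+1}$. Therefore $|\nabla u_j|\lesssim o_j/s_j$ on $U_j$, and $|u_{j+1}-u_j|\lesssim o_j$ on $U_{j+1}$. Fubini's theorem and (21) yield
$$\|o_j\|_{L_1(U_j)}\lesssim s_j,\qquad\|u_j-u\|_{L_1(\Omega')}\lesssim s_j,\qquad\|u_0\|_{L_1(U_0)}\lesssim1 .$$

Let $\varphi_j=(1-2\delta/s_j)_+$. Put $F_0=\varphi_0u_0$ and $F_j=\varphi_j(u_j-u_{j-1})$ for $j\ge1$, extended by zero. Then $\|F_j\|_{L_1}\lesssim2^{-j}$ and $\|\nabla F_j\|_{L_1}\lesssim1$. So $F=\sum_jF_j$ converges in $L_1(\mathbb R^d)$, equals $u$ on $\Omega'$, and satisfies
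$$\omega(F,\tau)\lesssim\sum_{j\ge0}\min\{\tau,2^{-j}\}\lesssim\tau\log(1/\tau).$$
The formula for $F$ is linear in $u$.

2. For $k\ge1$ put
$$b_k=\sup_{0<\tau\le l_k}\frac{\psi(\tau)}{\tau\log(1/\tau)} .$$
This sequence is non-increasing and tends to zero. Carry out the construction with $\alpha_0=1/2$ and $\alpha_k=\min\{1/2,\ b_k^{1/(2d-2)}+k^{-1/(d-1)}\}$. Then $\sum a_k^{d-1}=\infty$, so Theorem 1 holds for the resulting domains.

For small $\tau$, let $N$ be the largest integer with $\tau\le c_1l_N$. Then $N\asymp\log(1/\tau)$ and $\psi(\tau)\le b_N\tau\log(1/\tau)$. By (19),
$$\frac{\omega(F,\tau)}{\psi(\tau)}\gtrsim\frac{\alpha_N^{d-1}}{b_N}\ge b_N^{-1/2}\to\infty\qquad(\tau\to0).\qquad\square$$

**Remark.** The domain in Theorem 1 has to depend on $\varepsilon$. By (1), the closure of a bounded $W^1_1$-extension domain is thick in the sense of Väisälä [12]: each small ball centred on it contains $d+1$ of its points spanning a simplex of comparable volume. For a given compact thick set and sufficiently small $\varepsilon$, every $(1+\varepsilon)$-bi-Lipschitz embedding into $\mathbb R^d$ extends to a bi-Lipschitz homeomorphism of $\mathbb R^d$ [12]. Such a map preserves the extension property.
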